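\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\bz}{\mathbf Z}
\newcommand{\E}{\mathbf E}
\newcommand{\1}{\mathbf 1}
\newcommand{\ca}{\mathcal A}
\newcommand{\cd}{\mathcal D}
\newcommand{\cm}{\mathcal M}
\newcommand{\cn}{\mathcal N}
\newcommand{\co}{\mathcal O}
\newcommand{\cw}{\mathcal W}
\newcommand{\hh}{\mathfrak h}
\newcommand{\vp}{\varphi}
\newcommand{\ep}{\varepsilon}
\newcommand{\la}{\lambda}
\newcommand{\id}{\mathrm{Id}}
\newcommand{\tr}{\operatorname{tr}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title[The NC-fBm with $H\leq 1/4$]{Differential equations driven by the non-commutative fractional Brownian motion of Hurst index $H\leq 1/4$}
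\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The L\'evy area of the non-commutative fractional Brownian motion (NC-fBm) diverges when $H\le\frac14$. We determine what happens to the natural approximations of nonlinear differential equations throughout this range.

Once the noise is weakened by an explicit factor, the solutions converge to a free diffusion of McKean--Vlasov type. Its coefficient is the curvature of the equation, and it is driven by an infinite family of new free Brownian motions. The convergence is strong, that is, it includes operator norms. The same diffusion is the limit of the equations driven by the Hermitian fractional Brownian motion, with no relation imposed between the dimension and the approximation scale.

If the noise is not weakened, the approximations can only converge to zeros of the curvature, and parallel transport along the NC-fBm turns into a family of free Haar unitaries.
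\end{abstract}

\maketitle

\section{Introduction}

The NC-fBm of Hurst index $H$ is the centered semicircular process $X$ with covariance $\frac12(|s|^{2H}+|t|^{2H}-|t-s|^{2H})$. It appeared in \cite{NT}, and it describes the Hermitian fractional Brownian motion in large dimension \cite{De}. For $H=\frac12$ it is the free Brownian motion, whose It\^o calculus is due to Biane and Speicher \cite{BS}. For other indices, the work of Deya and Schott \cite{DS2,DS3} gives the following picture:

\smallskip
\noindent$\bullet$ if $H>\frac13$, the integral $\int P(X)\,dX\,Q(X)$ is the limit of its piecewise linear approximations, and it differs from the Skorohod integral by an explicit correction;

\smallskip
\noindent$\bullet$ if $H>\frac14$, the Skorohod integral and the product L\'evy area still exist;

\smallskip
\noindent$\bullet$ if $H\le\frac14$, the approximations of the area diverge \cite[Proposition 2.11]{DS2}.

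\smallskip
This paper is about the third range. We consider general nonlinear systems
\begin{equation}\label{eq}
dY^\ep_t=\la\,\Sigma(Y^\ep_t)\sharp dX^\ep_t\,,
\end{equation}
where $X^\ep$ is a linear interpolation or a mollification of $X$ at scale $\ep$, and $(U\otimes V)\sharp x:=UxV$. We ask what becomes of $Y^\ep$ as $\ep\to0$.

\medskip
The same threshold is met by a classical fractional Brownian motion with at least two components \cite{CQ}. Below it, rough path lifts exist (see \cite{LV}, and \cite{Xu} for a recent construction), but they are not limits of the natural approximations. Unterberger \cite{Un} showed that the rescaled area becomes Brownian. Hairer \cite{Ha} then proved that the solutions of $dx=\ep^{\frac14-H}\sum_iV_i(x)\,dB^{i,\ep}$, with a logarithmic factor at $H=\frac14$, converge in law to those of
$$dx=c\sum_{i<j}[V_i,V_j](x)\circ dW^{ij}\,.$$
This is the closest earlier result. We take from it the scaling, the role of the Lie brackets, and the use of four levels of iterated integrals.

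\medskip
Our main result, Theorem \ref{main}, states that for $\la=\ep^{\frac14-H}$ (and $\la=|\log\ep|^{-\frac14}$ if $H=\frac14$), the process $Y^\ep$ converges strongly to the solution of
\begin{equation}\label{lim}
dY_t=i\sigma\,\Omega(Y_t)\sharp dS_t+b(Y_t)\,dt\,.
\end{equation}
Here $\sigma>0$ and $b$ are explicit, and the \emph{curvature} $\Omega$ is a tensor with three legs. The noise is a family of free Brownian motions $S[U]$, free from $X$ and indexed by the elements $U$ of the algebra itself. It acts through
$$(U_0\otimes U_1\otimes U_2)\sharp dS=U_0\,dS[U_1]\,U_2\,.$$
Thus a single NC-fBm creates infinitely many noises, and the solution selects at each time those which drive it.

Three further results follow. Equation \eqref{eq} with $\la=1$ performs the diffusion \eqref{lim} on a vanishing time scale, so its solutions can only converge to zeros of $\Omega$ (Corollary \ref{rigid}). The solutions of $dU=i\,dX^\ep\,U$ at distinct positive times become free Haar unitaries (Corollary \ref{haar}). Finally, \eqref{lim} is also the limit of the $N\times N$ matrix version of \eqref{eq} when $N\to\infty$ and $\ep\to0$ in an arbitrary way (Theorem \ref{matrix}).

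\medskip
The classical proof combines convergence in law of a rough path with continuity of the solution map. That route is closed here, since the canonical area lies outside the projective tensor product even for $H=\frac12$ \cite{Vi}. Following Deya and Schott \cite{DS1}, we work instead with iterated integrals into which adapted operators are inserted. Chandra, Hairer and Peev \cite{CHP} control arbitrary insertions in a stronger Banach algebra norm, and solve singular equations locally when the renormalized iterated integrals converge in that norm. In our range the rescaled area has no limit even in $L^2$. The semicircular limit theorems of \cite{KNPS,NT} do not suffice either, because the inserted operators depend on $\ep$ and on the solution.

Our main technical statement is Proposition \ref{iter}, an operator norm description of the first four iterated integrals which is uniform over adapted insertions. It reduces \eqref{eq} to an Euler scheme. We identify the limit of the scheme by showing that the creation part of the area obeys the relations of a Toeplitz--Pimsner algebra. This gives freeness and convergence of norms together.

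\medskip
Section \ref{s2} contains the tools that concern general semicircular processes. Section \ref{s3} introduces the equations and their local expansion. The limit theorems are stated in Section \ref{s4}. Appendix \ref{appA} proves Proposition \ref{iter}, and Appendix \ref{appB} treats random matrices. Throughout, $\lesssim$, $O(\cdot)$ and $c$ involve constants that do not depend on $\ep$ or $N$.

\section{Multiple integrals with respect to a semicircular process}\label{s2}

\subsection{NC probability spaces: setting and notations}

A NC probability space $(\cd,\vp)$ is here a separable unital $C^*$-algebra with a faithful tracial state. We write $\|\cdot\|$ for its norm and $\|\cdot\|_2$ for the norm of $L^2(\cd)$. The norm of a tuple is the maximum of the norms of its entries.

A family $x^\ep$ converges to $x$ \emph{in distribution} if $\vp(P(x^\ep))\to\vp(P(x))$ for every $*$-polynomial $P$. It converges \emph{strongly} if, in addition, $\|P(x^\ep)\|\to\|P(x)\|$. Since $\|x\|=\sup_n\vp((x^*x)^n)^{1/2n}$, the distribution determines the norms, and convergence in distribution implies $\liminf\|P(x^\ep)\|\ge\|P(x)\|$.

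Tensor powers of algebras are completed in the projective norm, also written $\|\cdot\|$. The norm of a tensor in the Hilbert tensor power of $L^2$ is written $\|\cdot\|_2$. For $T=U_0\otimes\cdots\otimes U_k$ we set
$$T\sharp(x_1,\dots,x_k):=U_0x_1U_1\cdots x_kU_k\,,\qquad T^\star:=U_k^*\otimes\cdots\otimes U_0^*\,.$$

Given a separable real Hilbert space $\hh$, consider the Fock space
$$\mathcal F:=\bigoplus_{n\ge0}L^2(\cd)\otimes\big(\hh_{\mathbb C}\otimes L^2(\cd)\big)^{\otimes n},$$
with vacuum $\hat1\in L^2(\cd)$ and with $\cd$ acting on the first factor. Set $\ell(g)v:=\hat1\otimes g\otimes v$ and $W(g):=\ell(g)+\ell(g)^*$. With the vacuum state, $\Gamma(\cd,\hh):=C^*(\cd,W(\hh))$ is a NC probability space in which $W$ is a semicircular family free from $\cd$ (see \cite{Sh}). If $\hh=\hh_-\oplus\hh_+$, then $\Gamma(\cd,\hh)=\Gamma(\Gamma(\cd,\hh_-),\hh_+)$. Hence
\begin{equation}\label{toep}
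\ell(g)^*U\ell(g')=\langle g,g'\rangle\,\vp(U)\,,\qquad \ell(g)^*U\hat1=0
\end{equation}
for all $g,g'\in\hh_+$ and $U\in\Gamma(\cd,\hh_-)$.

\subsection{Multiple integrals with insertions}

For $U_i\in\Gamma(\cd,\hh_-)$, $T=U_0\otimes\cdots\otimes U_n$ and $g_i\in\hh_+$, define
$$T\sharp I(g_1\otimes\cdots\otimes g_n):=\sum_{p=0}^nT\sharp\big(\ell(g_1),\dots,\ell(g_p),\ell(g_{p+1})^*,\dots,\ell(g_n)^*\big)\,.$$
Call a family of operators $(L_\alpha)$ \emph{orthogonal} if $L_\alpha^*L_\beta=0$ for $\alpha\ne\beta$. For two such families, factoring into a row, a matrix and a column gives
\begin{equation}\label{row}
\Big\|\sum_{\alpha,\beta}f_{\alpha\beta}L_\alpha V(L'_\beta)^*\Big\|\le\|f\|_{\rm op}\,\|V\|\,\sup_\alpha\|L_\alpha\|\,\sup_\beta\|L'_\beta\|\,.
\end{equation}
If $(e_p)$ is an orthonormal basis of $\hh_+$, the products $U_0\ell(e_{p_1})U_1\cdots\ell(e_{p_j})$ form an orthogonal family, by \eqref{toep}. So the definition extends to all tensors $T$ over $\Gamma(\cd,\hh_-)$ and all $f\in\hh_+^{\otimes n}$, with
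\begin{equation}\label{haag}
\|T\sharp I(f)\|\le(n+1)\|T\|\,\|f\|\,,\qquad\|T\sharp I(f)\|_2=\|T\|_2\,\|f\|\,.
\end{equation}
The identity is read on the vacuum. The inequality is the usual Haagerup-type bound, compare \cite[Theorem 5.3.4]{BS} and \cite{CHP}.

Expanding $W=\ell+\ell^*$ and reducing with \eqref{toep}, we obtain the Wick formula
\begin{equation}\label{wick}
T\sharp\big(W(g_1),\dots,W(g_k)\big)=\sum_\gamma\Big(\prod_{\{i,j\}\in\gamma}\langle g_i,g_j\rangle\Big)\,T^\gamma\sharp I\Big(\bigotimes_{i\text{ unpaired}}g_i\Big)\,.
\end{equation}
Here $\gamma$ runs over the non-crossing partial pairings in which no pair encloses an unpaired point. The tensor $T^\gamma$ is obtained from $T$ by multiplying legs and taking traces. It does not depend on the $g_i$, and $\|T^\gamma\|\le\|T\|$. The terms with an unpaired point are orthogonal to $\Gamma(\cd,\hh_-)$, so the full pairings add up to the conditional expectation onto this algebra.

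\medskip
Now let $\hh_0,\hh_1,\dots,\hh_J$ be orthogonal subspaces of $\hh$, with $\hh_j$ of infinite dimension for $j\ge1$. Let $\cn_j(c)$ be the closed convex hull of the operators $T\sharp I(f)$, where $1\le n\le4$, $f\in\hh_j^{\otimes n}$, $T$ is a tensor over $\Gamma(\cd,\hh_0\oplus\cdots\oplus\hh_{j-1})$, and $\|T\|\|f\|\le c$. Note that $\cn_j(c)+\cn_j(c')\subset\cn_j(c+c')$.

\begin{proposition}\label{bg}
If $M_j\in\cn_j(c_j)$ for $1\le j\le J$, then $M_j\in\Gamma(\cd,\hh_0\oplus\cdots\oplus\hh_j)$ and, with a universal constant,
$$\Big\|\sum_jM_j\Big\|\lesssim\Big(\sum_jc_j^2\Big)^{1/2}.$$
\end{proposition}

The proof is given in Section \ref{sbg}.

\subsection{Free Brownian motions indexed by the algebra}\label{snoise}

Given a NC probability space $\cd'$, set $\cm:=\Gamma(\cd',L^2(\R_+)\otimes\ell^2)$, and define $\cm_t$ in the same way from $L^2(0,t)$. Choose a unit vector $e_0\in\ell^2$ and a real isometry $\iota$ from the self-adjoint part of the separable space $L^2(\cm)$ into $e_0^\perp$. Set
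$$B_t:=W(\1_{[0,t]}\otimes e_0)\,,\qquad S_{s,t}[U]:=W(\1_{[s,t]}\otimes\iota U)\quad(U=U^*)\,,$$
and extend $S_{s,t}$ by complex linearity. Then $\vp(S_{s,t}[U]S_{s,t}[V])=(t-s)\vp(UV)$, and $\cd'$, $B$, $S$ are free.

For a tensor $T=U_0\otimes U_1\otimes U_2$ over $\cm_s$, write $T\sharp S_{s,t}:=U_0S_{s,t}[U_1]U_2$. This operator lies in the set $\cn(2\|T\|\sqrt{t-s})$ attached to $[s,t]$. By Proposition \ref{bg}, Riemann sums therefore define $\int T_u\sharp dS_u$ for every continuous adapted tensor process, and
\begin{equation}\label{ito}
\Big\|\int T_u\sharp dS_u\Big\|^2\lesssim\int\|T_u\|^2du\,,\qquad\Big\|\int T_u\sharp dS_u\Big\|_2^2=\int\|T_u\|_2^2\,du\,.
\end{equation}
The adjoint of this integral is $\int T^\star_u\sharp dS_u$.

\subsection{Proof of Proposition \ref{bg}}\label{sbg}

Identify $\hh_j$ with $L^2(j-1,j)$. By convexity and \eqref{haag}, we may assume that $M_j=T_j\sharp I(f_j)$, where $T_j$ is an elementary tensor and $f_j$ is a step function vanishing near the diagonals. Let $e_1,e_2,\dots$ be the normalized indicators of the cells of a fine enough grid, in increasing order. By \eqref{wick},
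$$M_j=\sum_{p_1,\dots,p_n\text{ distinct}}f_j(p_1,\dots,p_n)\;T_j\sharp\big(W(e_{p_1}),\dots,W(e_{p_n})\big)\,,$$
which proves the first assertion.

Grouping the terms by their largest index $p$, we get $\sum_jM_j=\sum_pG_p\sharp W(e_p)$, where $G_p$ is an adapted tensor with two legs. The free Burkholder--Gundy inequality \cite[Theorem 3.2.1]{BS} states that such a sum has norm at most $2\sqrt2\,(\sum_p\|G_p\|_{\min}^2)^{1/2}$. Here $\|\cdot\|_{\min}$ is the spatial norm on the tensor product of the algebra with its opposite.

Fix the position of the largest index, and expand each of the two legs by the definition of $I$ into operators $L_\alpha V(L'_\beta)^*$. The opposite algebra is represented by transposition, which preserves this form. Tensor products of orthogonal families are orthogonal. So \eqref{row} gives, for a cell $p$ of the $j$-th interval,
$$\|G_p\|_{\min}^2\lesssim\|T_j\|^2\sum_{\max_i p_i=p}|f_j(p_1,\dots,p_n)|^2\,.$$
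It remains to sum over $p$. \qed

\section{Equations driven by the approximated NC-fBm}\label{s3}

\emph{From now on, $H\in(0,\frac14]$ is fixed.}

\subsection{The noise}

Let $\cd$ be any NC probability space, meant to contain the initial condition. Set $\ca:=\Gamma(\cd,L^2(\R))$, $\ca_t:=\Gamma(\cd,L^2(-\infty,t))$ and $B_t:=W(\1_{[0,t]})$. We realize the NC-fBm through the Mandelbrot--Van Ness formula
$$X_t:=W(\kappa_t)\,,\qquad\kappa_t(x):=c_H\big\{(t-x)_+^{H-\frac12}-(-x)_+^{H-\frac12}\big\}\,.$$
We let $X^\ep$ be one of the following approximations:

\smallskip
\noindent$(a)$ the linear interpolation of $X$ along a grid of mesh $\ep$, whose origin is arbitrary and may depend on $\ep$;

\smallskip
\noindent$(b)$ the convolution of $X$ with $\ep^{-1}\rho(\cdot/\ep)$, for a $C^1$ probability density $\rho$ supported in $[-1,1]$.

\smallskip
In both cases $\dot X^\ep_u\in\ca_{u+\ep}$. We assume that $\la=\la_\ep>0$ satisfies
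\begin{equation}\label{scal}
\la^4v_\ep\to1\,,\qquad\text{where }\ v_\ep:=\ep^{4H-1}\ \text{ if }H<\tfrac14\,,\quad v_\ep:=|\log\ep|\ \text{ if }H=\tfrac14\,.
\end{equation}
If $H=\frac14$ we set $\sigma^2:=\frac18$. If $H<\frac14$, we use the approximation $X^1$ at scale one to set
\begin{equation}\label{sig}
\sigma^2:=-\frac12\int_0^1du\int_\R dv\;\vp(\dot X^1_u\dot X^1_v)\,\|X^1_u-X^1_v\|_2^2\,.
\end{equation}
This number is finite and strictly positive (Section \ref{skernel}).

\subsection{Coefficients and curvature}

Let $y=(y^1,\dots,y^d)$ be a self-adjoint tuple in some NC probability space. An \emph{exponential word} is a product $e^{i\tau_1y^{j_1}}\cdots e^{i\tau_ly^{j_l}}$. Let $\cw_k$ be the class of finite sums of maps
$$y\mapsto\int w_0(y)\otimes\cdots\otimes w_k(y)\,\mu(d\tau)\,,$$
where the $w_i$ are exponential words with fixed lengths and indices, $\tau$ lists all their frequencies, and $\mu$ is a complex measure with finite moments of all orders. For instance, $f(y^1)\otimes g(y^2)$ belongs to $\cw_1$ for Schwartz functions $f,g$. Polynomial and general smooth coefficients are covered by Remark \ref{local}.

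By Duhamel's formula
\begin{equation}\label{duh}
D(e^{i\tau y})[v]=i\tau\int_0^1e^{i\tau uy}\,v\,e^{i\tau(1-u)y}\,du\,,
\end{equation}
the maps in $\cw_k$ are smooth and bounded, with bounded derivatives, for the projective norm. On bounded sets they are uniform limits of polynomial tensors. These bounds and approximations do not depend on the algebra.

Fix $\Sigma\in\cw_1^d$ of the form $\Sigma_0+\Sigma_0^\star$. For self-adjoint $a$, the map $V_a(y):=\Sigma(y)\sharp a$ is a vector field on self-adjoint $d$-tuples. It acts on functions by $V_aF:=DF[V_a]$. Applying \eqref{duh} repeatedly, we find $T^\pi\in\cw_k^d$ such that
\begin{equation}\label{tpi}
V_{a_1}\cdots V_{a_k}\id\,(y)=\sum_{\pi\in\mathfrak S_k}T^\pi(y)\sharp(a_1,\dots,a_k)^\pi\,,
\end{equation}
where $(a_1,\dots,a_k)^\pi:=(a_{\pi(1)},\dots,a_{\pi(k)})$. For $k=2$, the tensor $T^{12}$ comes from differentiating the left leg of $\Sigma$, and $T^{21}=(T^{12})^\star$ from the right leg.

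\begin{definition}
The \emph{curvature} of $\Sigma$ and the associated \emph{drift} are
$$\Omega:=T^{12}-T^{21}\,,\qquad b(y):=\frac{\sigma^2}4\,\mathsf E\big([V_a,V_{a'}]^2\,\id\,(y)\big)\,.$$
Here $a,a'$ are standard semicircular variables, free from each other and from the algebra containing $y$, and $\mathsf E$ is the conditional expectation onto that algebra.
\end{definition}

By \eqref{wick}, $b$ is an integral of exponential words multiplied by traces of such words. It is therefore bounded and Lipschitz. Moreover $b^*=b$ and $(i\Omega)^\star=i\Omega$. By \eqref{ito} and Picard iteration, equation \eqref{lim} has a unique global continuous adapted solution from every self-adjoint initial tuple in $\cd'$.

\begin{remark}\label{intr}
One has $[V_a,V_{a'}]\id=\Omega\sharp(a,a')-\Omega\sharp(a',a)$. For free semicircular $a,a'$ the two terms are orthogonal, and each has $L^2$-norm $\|\Omega\|_2$. So the vector fields near $y$ determine $\Omega(y)$ as an $L^2$ tensor. By \eqref{ito}, equation \eqref{lim} does not depend on the chosen representation of $\Sigma$.

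As an example, for $dY=f(Y)\,dX\,f(Y)$ the curvature corresponds to the function
$$f(x_1)f(x_2)f(x_3)\Big\{\frac{f(x_1)-f(x_2)}{x_1-x_2}-\frac{f(x_2)-f(x_3)}{x_2-x_3}\Big\}$$
of three spectral variables. The covariance of the noise in \eqref{lim} integrates $x_2$ against the law of $Y_t$, so both coefficients depend on that law.
\end{remark}

\subsection{A local expansion of the flow}

Set $\xi_u:=\la\dot X^\ep_u$, and for $\pi\in\mathfrak S_k$,
$$T\sharp\Z^\pi_{s,t}:=\int_{s<u_1<\cdots<u_k<t}T\sharp(\xi_{u_1},\dots,\xi_{u_k})^\pi\,du\,.$$
Let $\cn_{s,t}(c)$ be the set $\cn_1(c)$ associated with $\hh_0=L^2(-\infty,s+\ep)$ and $\hh_1=L^2(s+\ep,t+\ep)$. In what follows, $r:=t-s\le1$. The symbol $o(1)$ denotes a quantity that tends to $0$ in norm as $\ep\to0$ for fixed $r$, uniformly in the other parameters.

\begin{proposition}\label{iter}
Let $1\le k\le4$, $\pi\in\mathfrak S_k$, and let $T$ be a tensor over $\ca_{s+\ep}$ with $k+1$ legs and $\|T\|\le1$.

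\smallskip
\noindent$(i)$ One has $\|T\sharp\Z^\pi_{s,t}\|\lesssim r^{k/4}$. If $k$ is odd, then $T\sharp\Z^\pi_{s,t}=o(1)$.

\smallskip
\noindent$(ii)$ There is a real antisymmetric kernel $A=A^\ep_{s,t}\in L^2(s+\ep,t+\ep)^{\otimes2}$ with
$$\|A\|^2\lesssim r\,,\qquad\|A\|^2=\sigma^2r+o(1)\,,\qquad\|A\|_{\rm op}=o(1)\,,$$
such that for $k=2$, $\ T\sharp\Z^\pi_{s,t}=\operatorname{sgn}(\pi)\,T\sharp I(A)+o(1)$.

\smallskip
\noindent$(iii)$ If $k=4$, there is $M\in\cn_{s,t}(cr)$ such that
$$T\sharp\Z^\pi_{s,t}=\frac{\sigma^2r}2\,\mathsf E\big(T\sharp(a,a',a,a')^\pi-T\sharp(a,a',a',a)^\pi\big)+M+o(1)\,.$$
\end{proposition}

The proof is postponed to Appendix \ref{appA}. Set $S^\ep_{s,t}[U]:=-i(1\otimes U\otimes1)\sharp I(A^\ep_{s,t})$. Since $A$ is antisymmetric, $S^\ep_{s,t}[U]^*=S^\ep_{s,t}[U^*]$. Let $\Psi_{s,t}$ be the flow of the ordinary differential equation \eqref{eq}.

\begin{proposition}\label{step}
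For every self-adjoint $y\in\ca_{s+\ep}^d$, one has $\|\Psi_{s,t}(y)-y\|\lesssim r^{1/4}$ and
$$\Psi_{s,t}(y)=y+i\,\Omega(y)\sharp S^\ep_{s,t}+r\,b(y)+M+O(r^{5/4})+o(1)\,,$$
where the entries of $M$ belong to $\cn_{s,t}(cr)$.
\end{proposition}

\begin{proof}
We follow Davie's argument \cite{Da}, in the form used for flows in \cite{Ba}. For $0\le\nu\le1$, set
$$\Phi^k_{s,t}(y):=\sum_{\pi\in\mathfrak S_k}T^\pi(y)\sharp\Z^\pi_{s,t}\,,\qquad E^\nu_{s,t}(y):=y+\sum_{k=1}^4\nu^k\Phi^k_{s,t}(y)\,,\qquad E_{s,t}:=E^1_{s,t}\,.$$
These maps send self-adjoint tuples of $\ca_{s+\ep}$ to self-adjoint tuples of $\ca_{t+\ep}$. On this domain, $\Phi^k_{s,t}$ and each of its derivatives are $O(r^{k/4})$, by Proposition \ref{iter}$(i)$.

By \eqref{tpi} and Taylor's formula, $E^\nu_{s,t}$ differs from the flow of $\nu V_\xi$ by $O((\nu\int_s^t\|\xi_u\|du)^5)$. Let $u$ be the midpoint of $[s,t]$. The flow property shows that
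$$G(\nu):=E^\nu_{u,t}(E^\nu_{s,u}(y))-E^\nu_{s,t}(y)$$
vanishes at $\nu=0$ together with its first four derivatives. In the chain rule for $G^{(5)}$, each differentiation in $\nu$ contributes a factor $O(r^{1/4})$. Consequently,
\begin{equation}\label{almost}
\|E_{u,t}(E_{s,u}(y))-E_{s,t}(y)\|\lesssim r^{5/4}\,.
\end{equation}

Let $R(r)$ be the supremum of $\|\Psi_{s,t}(y)-E_{s,t}(y)\|$ over $t-s=r$ and self-adjoint $y\in\ca_{s+\ep}^d$. Write
\begin{equation}\label{split}
\Psi_{s,t}-E_{s,t}=(\Psi_{u,t}-E_{u,t})\circ\Psi_{s,u}+(E_{u,t}\circ\Psi_{s,u}-E_{u,t}\circ E_{s,u})+(E_{u,t}\circ E_{s,u}-E_{s,t})\,.
\end{equation}
On its domain $E_{u,t}$ has Lipschitz constant at most $1+cr^{1/4}$, so
$$R(r)\le(2+cr^{1/4})R(r/2)+cr^{5/4}\,.$$
For fixed $\ep$, $R(r)/r^{5/4}\to0$ as $r\to0$. Since $2<2^{5/4}$, iteration gives $R(r)\lesssim r^{5/4}$ below a threshold independent of $\ep$. Finitely many further steps extend the bound to $r\le1$.

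It remains to apply Proposition \ref{iter} to each $\Phi^k_{s,t}(y)$. For $k=4$, formula \eqref{tpi} shows that the conditional expectations add up to
$$\frac{\sigma^2r}2\,\mathsf E\big((V_aV_{a'}V_aV_{a'}-V_aV_{a'}V_{a'}V_a)\id\,(y)\big)\,.$$
This equals $r\,b(y)$, because $a$ and $a'$ are exchangeable.
\end{proof}

\section{Limit theorems}\label{s4}

In the main statement, the initial condition is part of a tuple $z^\ep$ that may contain other information about the past. The corollaries will use this freedom.

\begin{theorem}\label{main}
Let $H\in(0,\frac14]$ and assume \eqref{scal}. Let $z^\ep$ be a norm-bounded tuple of self-adjoint elements of $\ca_\ep$, converging in distribution to a tuple $z$ in a NC probability space $\cd'$. Let $Y^\ep$ and $Y$ solve \eqref{eq} and \eqref{lim}, starting from the first $d$ entries of $z^\ep$ and of $z$. Then
$$(z^\ep,B_t,Y^\ep_t)_{t\ge0}\longrightarrow(z,B_t,Y_t)_{t\ge0}\qquad\text{in distribution.}$$
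If $z^\ep\to z$ strongly, this convergence is strong. Moreover, $\|Y^\ep_t-Y^\ep_s\|\lesssim|t-s|^{1/4}$ for $|t-s|\le1$.
\end{theorem}

For a fixed initial condition in $\cd$, we may put the variables $W(\kappa_t\1_{\R_-})$ into $z^\ep$. Hence $(X,Y^\ep)$ converges strongly to $(X,Y)$, and the noise $S$ is free from $X$. In particular, the spectra of self-adjoint polynomials in these processes converge in Hausdorff distance.

\begin{remark}\label{local}
Suppose that the legs of $\Sigma$ are products of arbitrary smooth functions of the $y^j$, for instance polynomials, and that $z^\ep\to z$ strongly. By Remark \ref{intr}, cutting these functions off defines \eqref{lim} up to an explosion time. The theorem then holds on every compact interval before that time. Indeed, take the cut-off beyond $1+\sup_t\|Y_t\|$. Strong convergence and the H\"older bound give $\sup_t\|Y^\ep_t\|\to\sup_t\|Y_t\|$, so the cut-off is inactive for small $\ep$.
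\end{remark}

Consider next the equation at its original strength,
\begin{equation}\label{raw}
d\widetilde Y^\ep_t=\Sigma(\widetilde Y^\ep_t)\sharp dX^\ep_t\,,\qquad\widetilde Y^\ep_0=y\in\cd^d\,.
\end{equation}

\begin{corollary}\label{rigid}
If the fields $V_a$ commute, then $\widetilde Y^\ep_t$ converges in norm for every $t$. In general, if $\widetilde Y^\ep_t$ converges in $L^2(\ca)$ along a sequence $\ep\to0$ for a single $t>0$, then $\|\Omega(\widetilde Y^\ep_t)\|_2\to0$ along this sequence.
\end{corollary}

\begin{corollary}\label{haar}
Let $dU^\ep_t=i\,dX^\ep_t\,U^\ep_t$ and $U^\ep_0=1$. For all $0<t_1<\cdots<t_n$ and every finite family $x$ in $\ca$, the tuple $(x,U^\ep_{t_1},\dots,U^\ep_{t_n})$ converges in distribution to $(x,u_1,\dots,u_n)$, where the $u_i$ are Haar unitaries and $x,u_1,\dots,u_n$ are free.
\end{corollary}

Finally, let $W^N(g)$, $g\in L^2(\R)$, be the centered Gaussian Hermitian matrices with
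$$\E\big[W^N(g)_{ij}W^N(g')_{kl}\big]=N^{-1}\langle g,g'\rangle\,\delta_{il}\delta_{jk}\,.$$
Then $W^N(\kappa_t)$ is the Hermitian fractional Brownian motion. Let $Y^{N,\ep}$ solve \eqref{eq} with $W^N$ in place of $W$, and write $\tr$ for the normalized trace.

\begin{theorem}\label{matrix}
Assume \eqref{scal}. Suppose that the initial tuples $Y^{N,\ep}_0$ are deterministic, bounded in norm, and converge in distribution to $Y_0$. Let $N\to\infty$ and $\ep\to0$ at arbitrary rates. Then, for all times $t_1,\dots,t_n$ and every exponential word $w$ in $nd$ variables,
$$\tr w(Y^{N,\ep}_{t_1},\dots,Y^{N,\ep}_{t_n})\longrightarrow\vp\big(w(Y_{t_1},\dots,Y_{t_n})\big)\qquad\text{in probability.}$$
In particular, the empirical spectral measures converge weakly in probability.
\end{theorem}

This theorem is proved in Appendix \ref{appB}. It makes no claim about the operator norms of the matrices.

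\subsection{Identification of the new noise}

\begin{lemma}\label{one}
Fix $0\le s<t\le s+1$. Let $z^\ep$ be a norm-bounded self-adjoint tuple in $\ca_{s+\ep}$ converging in distribution to a tuple $z$ in $\cm_s$. Let $P_1,\dots,P_q$ be self-adjoint polynomials. Then
$$\big(z^\ep,\,B_{t+\ep}-B_{s+\ep},\,S^\ep_{s,t}[P_j(z^\ep)]\big)_{j\le q}\longrightarrow\big(z,\,B_t-B_s,\,\sigma S_{s,t}[P_j(z)]\big)_{j\le q}$$
in distribution, and this remains true if $\cd$ depends on $\ep$. If $z^\ep\to z$ strongly, the convergence is strong.
\end{lemma}

\begin{proof}
Take an orthonormal basis $(e_p)$ of $L^2(s+\ep,t+\ep)$, write $\ell_p:=\ell(e_p)$, and set
$$\Lambda_0:=\ell(\1_{[s+\ep,t+\ep]})\,,\qquad\Lambda_j:=-i\sum_{p,p'}A_{pp'}\,\ell_p\,P_j(z^\ep)\,\ell_{p'}\quad(1\le j\le q)\,.$$
By \eqref{row}, the term $\sum A_{pp'}\ell_pP_j(z^\ep)\ell_{p'}^*$ in the definition of $I(A)$ is $O(\|A\|_{\rm op})$. As $A$ is antisymmetric,
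$$S^\ep_{s,t}[P_j(z^\ep)]=\Lambda_j+\Lambda_j^*+o(1)\,.$$
For $U\in\ca_{s+\ep}$ and $j,k\ge1$, relation \eqref{toep} gives
$$\Lambda_j^*U\Lambda_k=\|A\|^2\,\vp(U)\,\vp\big(P_j(z^\ep)P_k(z^\ep)\big)\,,\qquad\|\Lambda_0^*U\Lambda_j\|\lesssim\|U\|\,\|A\|_{\rm op}\,.$$
Put $g_0:=\1_{[s,t]}\otimes e_0$ and $g_j:=\sigma\1_{[s,t]}\otimes\iota P_j(z)$, with the notation of Section \ref{snoise}. For every polynomial $Q$ and $0\le j,k\le q$, we obtain
\begin{equation}\label{rel}
\Lambda_j^*Q(z^\ep)\Lambda_k=\langle g_j,g_k\rangle\,\vp(Q(z))+o(1)\,,\qquad\Lambda_j^*Q(z^\ep)\hat1=0\,.
\end{equation}
The operators $z$ and $\ell(g_j)$ satisfy these relations exactly. Using the first one, any word reduces to a word in which no adjoint $\Lambda_j^*$ precedes a $\Lambda_k$. By the second one, the vacuum expectation of the reduced word vanishes unless it is a polynomial in $z^\ep$ alone. This proves convergence in distribution. This way of recognizing freeness comes from \cite{Sh}.

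Assume now that $z^\ep\to z$ strongly, and fix a sequence $\ep\to0$. Let $\mathcal Q$ be the $C^*$-algebra of bounded sequences of operators on $\mathcal F$ modulo null sequences. Its norm is the $\limsup$ of the norms. Then $z\mapsto(z^\ep)$ defines a $*$-homomorphism $\varrho$ from $\mathcal B:=C^*(1,z)$ to $\mathcal Q$, and
$$\Lambda_j^*\varrho(U)\Lambda_k=\langle g_j,g_k\rangle\vp(U)\quad\text{in }\mathcal Q\,,\qquad U\in\mathcal B\,.$$
Whenever these relations hold, $\varrho$ extends to a $*$-homomorphism that sends $\ell(g_j)$, acting on the Fock space over $\mathcal B$, to $\Lambda_j$. This is the universal property of the Toeplitz algebra of the Hilbert bimodule $\mathcal B\otimes\operatorname{span}(g_j)\otimes\mathcal B$, see \cite[Theorem 3.4]{Pi} and \cite{FR}. Since $*$-homomorphisms are contractive, we get the upper bound on the $\limsup$ of the norms. The lower bound follows from convergence in distribution.
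\end{proof}

\subsection{Proof of Theorem \ref{main}}

The H\"older bound is part of Proposition \ref{step}. Fix a finite time horizon and a mesh $\delta\le1$, and put $t_j:=j\delta$. Starting from $Y^\ep_0$ and $Y_0$, define the Euler schemes
\begin{align}
\bar Y^\ep_{j+1}&:=\bar Y^\ep_j+i\,\Omega(\bar Y^\ep_j)\sharp S^\ep_{t_j,t_{j+1}}+\delta\,b(\bar Y^\ep_j)\,,\label{euler}\\
\bar Y_{j+1}&:=\bar Y_j+i\sigma\,\Omega(\bar Y_j)\sharp S_{t_j,t_{j+1}}+\delta\,b(\bar Y_j)\,.\nonumber
\end{align}
They are self-adjoint, adapted, and bounded uniformly in $\ep$.

Set $\eta_j:=\|Y^\ep_{t_j}-\bar Y^\ep_j\|$. Since $\Omega$ is Lipschitz, the entries of $(\Omega(Y^\ep_{t_j})-\Omega(\bar Y^\ep_j))\sharp S^\ep_{t_j,t_{j+1}}$ lie in $\cn_{t_j,t_{j+1}}(c\,\eta_j\delta^{1/2})$. We sum the expansions of Proposition \ref{step}, and apply Proposition \ref{bg} to these entries and to the terms $M$. This gives
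$$\eta_j\lesssim\Big(\delta\sum_{l<j}\eta_l^2\Big)^{1/2}+\delta\sum_{l<j}\eta_l+\delta^{1/2}+\delta^{1/4}+o(1)\,.$$
We square and use the discrete Gronwall lemma. The same argument applies to $Y$, using \eqref{ito} and $\|Y_t-Y_s\|\lesssim|t-s|^{1/2}$. Thus
\begin{equation}\label{err}
\limsup_{\ep\to0}\max_j\|Y^\ep_{t_j}-\bar Y^\ep_j\|\lesssim\delta^{1/4}\,,\qquad\max_j\|Y_{t_j}-\bar Y_j\|\lesssim\delta^{1/2}\,.
\end{equation}

We claim that $(z^\ep,B_{t_l+\ep}-B_\ep,\bar Y^\ep_l)_{l\le j}$ converges to $(z,B_{t_l},\bar Y_l)_{l\le j}$ in the same sense as $z^\ep\to z$. For $j=0$ this is the assumption. Suppose that it holds for $j$. On a ball containing $\bar Y^\ep_j$ and $\bar Y_j$, approximate $\Omega$ uniformly by a polynomial tensor, and $b$ by a polynomial whose coefficients are products of traces of polynomials. The resulting error in \eqref{euler} is arbitrarily small, uniformly in $\ep$, by \eqref{haag}. After splitting the middle legs into real and imaginary parts, Lemma \ref{one} gives the claim for $j+1$.

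The theorem follows from the claim, \eqref{err} and the H\"older bounds, by letting first $\ep\to0$ and then $\delta\to0$. \qed

\subsection{Proof of the corollaries}

Set $\theta:=1/v_\ep$ and $\ep':=\ep/\theta$. Both tend to $0$. For any $s$, the orthogonal map $g\mapsto\theta^{1/2}g(s+\theta\,\cdot)$ induces a trace-preserving automorphism of $\ca$. It sends $X_{s+\theta u}-X_s$ to $\theta^HX_u$, and $\ca_{s+\ep}$ onto $\ca_{\ep'}$. It therefore turns $u\mapsto\widetilde Y^\ep_{s+\theta u}$ into a solution of \eqref{eq} at scale $\ep'$, with $\la=\theta^H$. Since $\theta^{4H}v_{\ep'}\to1$, all the previous results apply to this rescaled process, even if $s$ depends on $\ep$.

\begin{proof}[Proof of Corollary \ref{rigid}]
The first assertion is the Doss--Sussmann argument. If the fields commute, the time-one flow $F(a):=\exp(V_a)(y)$ satisfies $DF(a)[a']=V_{a'}(F(a))$. Hence $\widetilde Y^\ep_t=F(X^\ep_t-X^\ep_0)\to F(X_t)$.

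For the second assertion, fix $r\le1$ and put $s:=t-r\theta$. Let $\Pi$ be the orthogonal projection onto $L^2(\ca_{s+\ep})$. By Proposition \ref{step}, $\widetilde Y^\ep_t-\widetilde Y^\ep_s$ is, up to $O(r)+o(1)$, a double integral with tensor $\Omega(\widetilde Y^\ep_s)$. In particular its norm is $O(\sqrt r)+o(1)$. The double integral is annihilated by $\Pi$, and \eqref{haag} gives
$$\|(1-\Pi)\widetilde Y^\ep_t\|_2\ge\sigma\sqrt r\,\|\Omega(\widetilde Y^\ep_s)\|_2-cr-o(1)\ge\sigma\sqrt r\,\|\Omega(\widetilde Y^\ep_t)\|_2-c'r-o(1)\,.$$
The projections onto $L^2(\ca_u)$ are strongly continuous in $u$, as one sees on the Fock space. So the limit of $\widetilde Y^\ep_t$ lies in $L^2(\ca_t)$, and the left-hand side tends to $0$. Thus $\limsup\|\Omega(\widetilde Y^\ep_t)\|_2\lesssim\sqrt r$, and $r$ is arbitrary.
\end{proof}

\begin{proof}[Proof of Corollary \ref{haar}]
We view the equation as a system for the real and imaginary parts of $U^\ep$. As $U^\ep$ is unitary, the coefficients may be cut off outside $[-2,2]$. Here $V_a(U)=iaU$ and $[V_a,V_{a'}]\id\,(U)=[a,a']U$, with $\vp([a,a']^2)=-2$. So \eqref{lim} reads
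$$dU_t=i\sigma\,dS_t[1]\,U_t-\tfrac{\sigma^2}2\,U_t\,dt\,.$$
Its solution is $u(\sigma^2t)U_0$, where $u(\cdot)$ is a free unitary Brownian motion, free from $\cd'$. By \cite{Bi}, $\vp(u(t)^k)\to0$ as $t\to\infty$ for every $k\ne0$.

We argue by induction on $n$, the case $n=0$ being trivial. First let $x$ lie in $\ca_{t'}$ with $t'<t_n$. Fix $L>0$ and put $s:=t_n-L\theta$. From any sequence $\ep\to0$ we can extract one along which $(U^\ep_s,x,U^\ep_{t_1},\dots,U^\ep_{t_{n-1}})$ converges in distribution, say to $z=(w,x,u_1,\dots,u_{n-1})$. By Theorem \ref{main} for the rescaled process, $U^\ep_{t_n}$ converges jointly with this tuple to $u(\sigma^2L)w$, where $u(\cdot)$ is free from $z$.

Each joint moment is a fixed polynomial in the moments of $u(\sigma^2L)$ and the bounded moments of $z$. Up to an error that vanishes as $L\to\infty$, uniformly over the subsequences, we may thus replace $u(\sigma^2L)$ by a Haar unitary $u$ free from $z$. Then $uw$ is again a Haar unitary free from $z$. This proves the assertion for such $x$, and by density for $x$ in $\ca_{t_n}$.

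A general $x$ is approximated in norm by polynomials in elements of $\ca_{t_n}$ and in variables $W(g)$ with $g$ supported in $(t_n+\eta,\infty)$, $\eta>0$. These variables are exactly free from $\ca_{t_n+\ep}$ when $\ep<\eta$, which completes the induction.
\end{proof}

\appendix

\section{Proof of Proposition \ref{iter}}\label{appA}

\subsection{The kernels}\label{skernel}

Write $\xi_u=W(h_u)$, and set
$$C(u,v):=\langle h_u,h_v\rangle\,,\qquad D(u,v):=\Big\|\int_u^vh_x\,dx\Big\|^2\,,$$
$$m(r):=\la\,r\,(r+\ep)^{H-1}\,,\qquad K(x):=\la^2(|x|+\ep)^{2H-2}\,.$$
For a given $s$, let $h^-_u:=h_u\1_{(-\infty,s+\ep]}$ and $h^+_u:=h_u-h^-_u$. This splitting into a smooth past and an innovation is standard for classical fractional noises, see e.g.\ \cite{HL}.

For both approximations, $\|h_u\|\lesssim\la\ep^{H-1}$. If $x<u-2\ep$, then $h_u(x)$ is an average of $\la\,\partial_t\kappa_t(x)$ over $|t-u|\le\ep$, so that $|h_u(x)|\lesssim\la(u-x)^{H-3/2}$. If $|u-v|>4\ep$, then $C(u,v)$ is an average of $\la^2H(2H-1)|u'-v'|^{2H-2}$ over $|u'-u|,|v'-v|\le\ep$. We also have $\|X^\ep_u-X_u\|_2\lesssim\ep^H$. It follows that $\|h^-_u\|\lesssim\la(u-s+\ep)^{H-1}$ for $u\ge s$, and that
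\begin{equation}\label{ker}
|C(u,v)|\lesssim K(u-v)\,,\qquad D(u,v)\lesssim m(|u-v|)^2\,,\qquad\int_s^t\|h^-_u\|\,du\lesssim m(r)\,.
\end{equation}
For fixed $u$ and $\ep$, the covariance formula gives $\int_{-L}^LC(u,v)\,dv=O(L^{2H-1})$. Thus $\int_\R C(u,v)\,dv=0$. Consequently, for every bounded, compactly supported function $F$ with values in a real Hilbert space,
\begin{equation}\label{dir}
\iint C(u,v)\langle F_u,F_v\rangle\,du\,dv=-\frac12\iint C(u,v)\|F_u-F_v\|^2\,du\,dv\,.
\end{equation}
For $\ep\le r\le1$, direct integration and \eqref{scal} give
\begin{equation}\label{ints}
\int_0^rKm^2\lesssim1\,,\qquad\int_0^rK(x)\,x\,dx\lesssim m(r)^2\,,\qquad\int_s^t\!\int_{v\notin[s,t]}K(u-v)\,dv\,du\lesssim m(r)^2\,.
\end{equation}

We next show that
\begin{equation}\label{var}
\mathcal V:=-\frac12\iint_{[s,t]^2}CD\quad\text{satisfies}\quad|\mathcal V|\lesssim r\ \text{ and }\ \mathcal V=\sigma^2r+o(1)\,.
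\end{equation}
The bound follows from \eqref{ker} and \eqref{ints}. Let $C_1,D_1$ be the functions corresponding to $\la=\ep=1$. They are invariant under joint integer translations. By scaling, $\mathcal V$ equals $\la^4\ep^{4H}$ times the integral of $-\frac12C_1D_1$ over a diagonal square of side $r/\ep$. If $H<\frac14$, the integrand is $O((1+|u-v|)^{4H-2})$, which is integrable in $u-v$, and we obtain \eqref{sig}. If $H=\frac14$, it is equivalent to $(16|u-v|)^{-1}$ at infinity, so the integral is equivalent to $\frac r{8\ep}|\log\ep|$. This proves \eqref{var}.

It remains to see that $\sigma^2>0$ for $H<\frac14$. For a mollification, $D_1$ is a function of $u-v$ with $D_1''=2C_1$. An integration by parts gives $\sigma^2=\frac14\int_\R(D_1')^2>0$. For the interpolation along the integers, $C_1$ is a constant $c_k$ on $[0,1]\times[k,k+1]$, with $c_k<0$ for $k\ne0$ and $\sum_kc_k=0$. The mean of $D_1$ on this cell is $\frac16+\|\bar X_k-\bar X_0\|_2^2$, where $\bar X_k:=\frac12(X_k+X_{k+1})$. Hence
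$$\sigma^2=\frac12\sum_{k\ne0}|c_k|\,\|\bar X_k-\bar X_0\|_2^2>0\,.$$

\subsection{Commutative iterated integrals}

Set
$$\omega_0:=1\,,\quad\omega_1:=m(r)\,,\quad\omega_2:=r^{1/2}\,,\quad\omega_3:=m(r)\,r^{1/2}\,,\quad\omega_4:=r\,.$$
These functions of $r$ are nondecreasing. By \eqref{scal}, $m(r)\lesssim r^{1/4}$ and $m(r)\le\la r^H=o(1)$. Therefore $\omega_j\omega_k\lesssim\omega_{j+k}$ and $\omega_k\lesssim r^{k/4}$, while $\omega_1$ and $\omega_3$ are $o(1)$.

Let $G^1,G^2,\dots$ be independent classical isonormal processes on $L^2(\R)$. For a word $w=\alpha_1\cdots\alpha_k$, set
$$\bz^w_{s,t}:=\int_{s<u_1<\cdots<u_k<t}G^{\alpha_1}(h_{u_1})\cdots G^{\alpha_k}(h_{u_k})\,du\,.$$
We use freely that all $L^p$-norms are equivalent on Gaussian polynomials of bounded degree.

Such integrals control contracted kernels. Let $\gamma$ be a partial pairing, and choose letters such that $\alpha_i=\alpha_j$, for $i\ne j$, exactly when $\{i,j\}\in\gamma$. Then, on any bounded domain,
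\begin{equation}\label{contr}
\Big\|\int\prod_{\{i,j\}\in\gamma}\langle h_{u_i},h_{u_j}\rangle\bigotimes_{i\text{ unpaired}}h_{u_i}\,du\Big\|\le\Big\|\int\prod_iG^{\alpha_i}(h_{u_i})\,du\Big\|_{L^2}\,.
\end{equation}
Indeed, the left-hand side is the $L^2$-norm of the conditional expectation of the integral on the right, given the processes with unpaired letters. The same holds with $h^+$ in place of $h$.

The next lemma is close to the estimates of \cite[Section 3]{Ha}. We give a direct proof that covers both approximations.

\begin{lemma}\label{comm}
For $|w|\le4$, one has $\|\bz^w_{s,t}\|_{L^p}\lesssim\omega_{|w|}(r)$. Moreover, up to $o(1)$,
$$\E[(\bz^{12}_{s,t})^2]=\sigma^2r\,,\qquad\E\bz^{1122}_{s,t}=0\,,\qquad\E\bz^{1212}_{s,t}=\tfrac12\sigma^2r\,,\qquad\E\bz^{1221}_{s,t}=-\tfrac12\sigma^2r\,.$$
\end{lemma}

\begin{proof}
If $r\le\ep$, then $\int_s^t\|h_u\|du\lesssim m(r)$ and the bound is immediate. Assume $r>\ep$.

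Applying \eqref{dir} to $F_u=\bz^1_{s,u}\1_{[s,t]}(u)$ and using \eqref{ints}, we get $\E[(\bz^{12})^2]=\mathcal V+O(m^4)$. Since $\bz^{22}_{u,v}=\frac12(\bz^2_{u,v})^2$, we also have $\E\bz^{1221}=-\frac12\mathcal V$. The shuffle formulas for $\bz^{12}\bz^{12}$ and $\bz^{11}\bz^{22}$ give
$$2\,\E\bz^{1212}+4\,\E\bz^{1122}=\E[(\bz^{12})^2]\,,\qquad\E\big[\bz^{1122}+\bz^{1212}+\bz^{1221}\big]=\tfrac18D(s,t)^2\,.$$
Hence $\E\bz^{1122}=O(m^4)$ and $\E\bz^{1212}=\frac12\mathcal V+O(m^4)$. By \eqref{var}, the four expectations have the announced limits and are $O(r)$.

We prove the bound by induction on $k=|w|$. The case $k=1$ is in \eqref{ker}. Suppose first that some letter $\alpha$ occurs only once, say $w=w'\alpha w''$. Then
$$\bz^w_{s,t}=\int F_u\,G^\alpha(h_u)\,du\,,\qquad F_u:=\bz^{w'}_{s,u}\bz^{w''}_{u,t}\1_{[s,t]}(u)\,,$$
and $F$ is independent of $G^\alpha$. By Chen's relation and the induction hypothesis, for $s\le u<v\le t$,
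$$\|F_u\|_{L^2}\lesssim\omega_{k-1}(r)\,,\qquad\|F_v-F_u\|_{L^2}\lesssim\sum_{j=1}^{k-1}\omega_j(v-u)\,\omega_{k-1-j}(r)\,.$$
So \eqref{dir} yields
$$\|\bz^w_{s,t}\|_{L^2}^2\lesssim m(r)^2\omega_{k-1}(r)^2+\sum_{j=1}^{k-1}\omega_{k-1-j}(r)^2\;r\int_0^rK\omega_j^2\,.$$
By \eqref{ints}, $r\int_0^rK\omega_j^2\lesssim\omega_{j+1}(r)^2$ for $j=1,2,3$. This gives the bound for such words.

For a general word of length $k$, the chaos expansion of $\bz^w$ is a sum of multiple Wiener integrals of contracted kernels. Those with an unpaired point are $O(\omega_k)$, by \eqref{contr} and the case just treated. The full contractions are $\frac12D(s,t)$ if $k=2$, and the expectations computed above if $k=4$.
\end{proof}

Define $\bz^{+,w}$ with $h^+$ in place of $h$. For $[u,v]\subset[s,t]$ and $1\le|w|\le4$, we have
\begin{equation}\label{plus}
\|\bz^{+,w}_{u,v}-\bz^w_{u,v}\|_{L^p}\lesssim m(r)\,\omega_{|w|-1}(r)\,,\qquad\text{hence}\quad\|\bz^{+,w}_{u,v}\|_{L^p}\lesssim\omega_{|w|}(r)\,.
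\end{equation}
To see this, expand $h^+=h-h^-$ and take a term with $j\ge1$ factors $h^-$. Once their times are fixed, the remaining integral is a product of iterated integrals over the intervals between these times. By Lemma \ref{comm} and \eqref{ker}, the term is $O(m^j\omega_{|w|-j})$.

\subsection{Conclusion}\label{sconc}

In $T\sharp\Z^\pi_{s,t}$, write $\xi_u=W(h^-_u)+W(h^+_u)$ and expand. Take a term with $j$ factors $W(h^-)$, and fix their times. These factors belong to $\ca_{s+\ep}$ and have norm $2\|h^-\|$, so we absorb them into $T$. The other $k-j$ times run over a product of simplices.

We apply \eqref{wick} and \eqref{haag} to the remaining integral. By \eqref{contr}, each resulting kernel is bounded by the $L^2$-norm of a product of integrals $\bz^{+,w}$ of total length $k-j$. By \eqref{plus} it is $O(\omega_{k-j})$. Integrating over the fixed times with \eqref{ker}, we find that the term is $O(m^j\omega_{k-j})$. This proves $(i)$. It also shows that all terms with $j\ge1$ are $o(1)$, so we may replace $h$ by $h^+$ in $(ii)$ and $(iii)$.

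\medskip
For $(ii)$, set $f:=\int_{s<u<v<t}h^+_u\otimes h^+_v$ and $A:=\frac12(f-f^{\mathsf t})$, where $f^{\mathsf t}$ is the transpose. With $g:=\int_s^th^+_u\,du$, we have $f+f^{\mathsf t}=g\otimes g$ and $\|g\|\lesssim m(r)$. So $f-A$, $f^{\mathsf t}+A$ and the trace of $f$ are $O(m^2)$. The expansion in $(ii)$ now follows from \eqref{wick}. By \eqref{plus},
\begin{equation}\label{af}
A^\ep_{s,t}=\int_{s<u<v<t}h_u\otimes h_v\,du\,dv+O(m(r)^2)
\end{equation}
in Hilbert--Schmidt norm, and Lemma \ref{comm} gives both statements about $\|A\|$.

To bound $\|A\|_{\rm op}$, cut $[s,t]$ into $n$ equal intervals $I_l$. By \eqref{af} and Chen's relation, $A^\ep_{s,t}=\sum_lA^\ep_{I_l}+O(n^2\la^2)$. The kernels $A^\ep_{I_l}$ act on mutually orthogonal subspaces. Therefore $\|A\|_{\rm op}\lesssim n^{-1/2}+n^2\la^2$ for every $n$, and $\|A\|_{\rm op}=o(1)$.

\medskip
For $(iii)$, the terms of \eqref{wick} with an unpaired point have kernels of norm $O(r)$, supported in a power of $(s+\ep,t+\ep)$. Their sum is $M$. A full pairing $\gamma$ of the positions contributes $T^\gamma\,\E\bz^{+,w}_{s,t}$, where $w$ encodes the pairing $\pi(\gamma)$ of the times. By \eqref{plus} and Lemma \ref{comm}, this coefficient tends to $0$, $\frac12\sigma^2r$ or $-\frac12\sigma^2r$ for $w=1122$, $1212$ or $1221$. Finally, \eqref{wick} shows that the sum of the $T^\gamma$ with $w=1212$ is $\mathsf E(T\sharp(a,a',a,a')^\pi)$, and similarly for $w=1221$. \qed

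\section{Proof of Theorem \ref{matrix}}\label{appB}

We keep the previous notations, with $W^N$ in place of $W$, and $o(1)$ now refers to the joint limit. Let $\mathcal G_s$ be the $\sigma$-field generated by the $W^N(g)$ with $g\in L^2(-\infty,s+\ep)$, and let $\E_s$ be the conditional expectation given $\mathcal G_s$. Write $|U|_p:=(\tr|U|^p)^{1/p}$ and $\|U\|_{(p)}:=(\E|U|_p^p)^{1/p}$.

We use the genus expansion \cite[Chapters 1, 4 and 5]{MS}. For deterministic matrices $U_i$,
\begin{equation}\label{genus}
\E\tr\big(W^N(g_1)U_1\cdots W^N(g_n)U_n\big)=\sum_{\text{pairings }\gamma}N^{-2\mathrm g(\gamma)}\,\tr_\gamma(U)\prod_{\{i,j\}\in\gamma}\langle g_i,g_j\rangle\,.
\end{equation}
Here $\tr_\gamma(U)$ is a product of normalized traces of words, in which each $U_i$ appears once. The integer $\mathrm g(\gamma)\ge0$ vanishes exactly for non-crossing $\gamma$, and these terms give the corresponding moment in $\Gamma(M_N(\mathbb C),L^2(\R))$. The covariance of two normalized traces has an expansion of the same form, in which every weight is at most $N^{-2}$.

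\subsection{Iterated integrals}

Set $\Theta_{s,t}:=\int_s^t\|W^N(h^-_u)\|\,du$, which is $\mathcal G_s$-measurable. The norm of a normalized GUE matrix has moments bounded in $N$. By \eqref{ker}, $\|\Theta_{s,t}\|_{L^q}\lesssim m(r)$ for every $q<\infty$.

Let $T=U_0\otimes\cdots\otimes U_k$ be $\mathcal G_s$-measurable, let $p$ be even, and let $\sum_i1/q_i=1/p$. Then
\begin{equation}\label{mat}
\big(\E_s|T\sharp\Z^\pi_{s,t}|_p^p\big)^{1/p}\lesssim\sum_{j=0}^k\Theta_{s,t}^j\,\omega_{k-j}(r)\prod_i|U_i|_{q_i}\,,
\end{equation}
and the $j$-th summand bounds the terms with $j$ factors $W^N(h^-)$. Indeed, fix the times of these factors as in Section \ref{sconc}, and expand the conditional $p$-th moment by \eqref{genus}. The traces are bounded by H\"older's inequality. For each pairing, the integral of the covariances is the expectation of a product of integrals $\bz^{+,w}$, with one letter for each pair. It is $O(\omega_{k-j}^p)$ by \eqref{plus}. Minkowski's inequality in the fixed times gives \eqref{mat}.

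\subsection{The local expansion}

Let $y$ be $\mathcal G_s$-measurable. By \eqref{duh}, the derivative $G^{(5)}(\nu)$ in the proof of Proposition \ref{step} is an integral of terms $T\sharp\Z^\pi_{u,t}$. The legs of $T$ are products of unitaries and of derivatives $\partial_\nu^lE^\nu_{s,u}(y)$, $l\ge1$. These derivatives are $\mathcal G_u$-measurable, and they are $O(r^{l/4})$ in every norm $\|\cdot\|_{(q)}$ by \eqref{mat}. A second use of \eqref{mat} shows that \eqref{almost} holds for $\|\cdot\|_{(2)}$.

Next apply \eqref{mat} with one exponent equal to $2$ and the others infinite. If $y,y'$ are $\mathcal G_u$-measurable and $\eta\le1$, we get, on the event $\{\Theta_{u,t}\le\eta\}$,
\begin{equation}\label{lip}
\big(\E_u|E_{u,t}(y)-E_{u,t}(y')|_2^2\big)^{1/2}\le(1+c\eta+cr^{1/4})\,|y-y'|_2\,.
\end{equation}
In this appendix, $|\cdot|_2$ is extended to tuples as a Hilbert norm.

For a dyadic interval $I=[s,t]$, let $\co_I\in\mathcal G_t$ be the event that $\Theta_{I'}\le\eta$ for all dyadic $I'\subset I$. Let $R(r)$ be the supremum of $\|\1_{\co_I}(\Psi_I-E_I)(y)\|_{(2)}$ over dyadic $I$ of length $r$ and $\mathcal G_s$-measurable $y$. The event $\co_{[s,t]}$ is contained in $\co_{[u,t]}$, and in the $\mathcal G_u$-measurable event $\co_{[s,u]}\cap\{\Theta_{u,t}\le\eta\}$. So \eqref{split} and \eqref{lip} give
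$$R(r)\le(2+c\eta+cr^{1/4})R(r/2)+cr^{5/4}\,.$$
Fix $\eta$ with $2+c\eta<2^{5/4}$. For fixed $\ep$ and $N$ we have $R(r)=O(r^5)$, so as before $R(r)\lesssim r^{5/4}$.

Let $\co$ be the intersection of the events $\co_I$ up to a fixed integer horizon. For $q>1/H$, Markov's inequality gives
$$\mathbf P(\co^c)\lesssim\la^q\sum_{I\text{ dyadic}}|I|^{qH}\longrightarrow0\,.$$
Summing over dyadic scales, we also obtain $\|\1_\co(Y^{N,\ep}_t-Y^{N,\ep}_s)\|_{(2)}\lesssim|t-s|^{1/4}$.

Set $S^{N,\ep}_{s,t}[U]:=-i\sum_{p,p'}A_{pp'}W^N(e_p)UW^N(e_{p'})$. For $\mathcal G_s$-measurable $U$ it is conditionally centered, since $A$ is antisymmetric. By \eqref{mat}, the odd levels and all terms containing $h^-$ are $o(1)$ in $\|\cdot\|_{(2)}$. So is the contribution of the symmetric kernel $g\otimes g$ at level two, by \eqref{genus}. At level four, the non-crossing pairings in the conditional expectation are those of Section \ref{sconc}, and the crossing one is $O(N^{-2})$. Therefore, in $\|\cdot\|_{(2)}$,
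\begin{equation}\label{mexp}
E_{s,t}(y)=y+i\,\Omega(y)\sharp S^{N,\ep}_{s,t}+r\,b(y)+M+o(1)\,,
\end{equation}
where $M$ is $\mathcal G_t$-measurable, $\E_sM=0$ and $\|M\|_{(2)}\lesssim r$.

\subsection{Conclusion}

Take a dyadic mesh $\delta$ and $I_j:=[t_j,t_{j+1}]$. Let $\bar Y^N_j$ be the scheme \eqref{euler} built with $S^{N,\ep}$. From the same initial condition, define
$$\hat Y_{j+1}:=E_{I_j}(\hat Y_j)+\1_{\co_{I_j}}(\Psi_{I_j}-E_{I_j})(\hat Y_j)\,.$$
This sequence is adapted, and $\hat Y_j=Y^{N,\ep}_{t_j}$ on $\co$. The map $b$ is Lipschitz for every norm $|\cdot|_p$, by \eqref{duh}. The case $j=0$ of \eqref{mat} gives
\begin{equation}\label{olip}
\big(\E_s|(\Omega(y)-\Omega(y'))\sharp S^{N,\ep}_{s,t}|_p^p\big)^{1/p}\lesssim r^{1/2}\,|y-y'|_p\,.
\end{equation}
We repeat the proof of \eqref{err}, using \eqref{mexp}, and using the orthogonality of martingale increments in place of Proposition \ref{bg}. This yields
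\begin{equation}\label{merr}
\limsup\max_j\|\hat Y_j-\bar Y^N_j\|_{(2)}\lesssim\delta^{1/4}\,.
\end{equation}

We now show by induction that the joint moments of $(\bar Y^N_l)_{l\le j}$ converge in probability to those of $(\bar Y_l)_{l\le j}$. Assume this for $j$. Let $\chi$ be a bounded continuous function equal to the identity near the spectra of the limits. Then $z^N:=(\chi(\bar Y^N_l))_{l\le j}$ is bounded in norm. It differs from $(\bar Y^N_l)_{l\le j}$ by a quantity that tends to $0$ in probability in every $|\cdot|_p$. By \eqref{olip}, we may replace $\bar Y^N_j$ by $\chi(\bar Y^N_j)$ in the formula for $\bar Y^N_{j+1}$. By \eqref{mat}, we may then approximate $\Omega$ and $b$ by polynomial expressions, as in the proof of Theorem \ref{main}.

It remains to find the limiting moments of $(z^N,S^{N,\ep}_{I_j}[P_l(z^N)])_{l\le q}$. Condition on $\mathcal G_{t_j}$. In the genus expansions of their means and variances, each pairing contracts the copies of $A$ into a product of traces of powers of $\pm A$. These products are bounded uniformly in $\ep$, because $A$ has trace zero and $\|A\|\lesssim1$. So, up to $O(N^{-1})$ in $L^2(\mathbf P)$, the moments equal those of $(z^N,S^\ep_{I_j}[P_l(z^N)])_{l\le q}$ in $\Gamma(M_N(\mathbb C),L^2(\R))$. We apply Lemma \ref{one} along subsequences on which $z^N$ converges in distribution almost surely. This completes the induction.

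Since the limits are bounded, traces of exponential words in the $\bar Y^N_j$ converge in probability as well. Such traces are Lipschitz for $|\cdot|_2$. The theorem follows from \eqref{err}, \eqref{merr}, the H\"older bounds and $\mathbf P(\co)\to1$, by letting $\delta\to0$. \qed

\end{document}
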